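\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{a4wide}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wto}{\rightharpoonup}

\title[The LLG-VM system with finite energy data]{Global weak solutions of the Landau-Lifshitz-Gilbert-Vlasov-Maxwell system for all initial data of finite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Landau-Lifshitz-Gilbert equation, Vlasov-Maxwell system, global weak solutions, generalized flows, emergent electromagnetic fields}

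\begin{document}

\begin{abstract}
We study a frustrated magnet whose Landau-Lifshitz-Gilbert dynamics is coupled to Vlasov-Maxwell electron transport through emergent electromagnetic fields. Dore\v si\'c and Melcher obtained global weak solutions for initial distributions in $L^1\cap L^r$ with $r>3$ and for sufficiently strong Zeeman fields. We show that finite energy alone suffices, for every Zeeman field, when the electrons are transported by a generalized incompressible flow. If the initial distribution is in $L^2$, the whole system holds in the sense of distributions. This last conclusion does not extend to $L^1$: for generic integrable data, the force term of every such solution fails to be integrable up to the initial time.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with a system of PDEs in which a magnetic texture and a collisionless electron gas act on each other. The texture is a field $m=m(t,x)\in\Sph$, $x\in\R^3$. Its energy
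\[
\cE(m)=\frac12\int_{\R^3}|\nabla^2m|^2-|\nabla m|^2+h|m-\hat e_3|^2\,dx
\]
describes a frustrated magnet in a Zeeman field of strength $h$, a setting that supports skyrmions and hopfions \cite{Lin,Sut}. Given a damping constant $\alpha>0$ and an electric current $j$, the texture moves by the Landau-Lifshitz-Gilbert equation (LLG)
\begin{equation}\label{LLG}
\partial_tm+(j\cdot\nabla)m=m\times\big(\alpha\,\partial_tm+\Delta m+\Delta^2m-h\hat e_3\big).
\end{equation}
The electrons have a phase space density $f=f(t,x,v)\ge0$, which obeys the Vlasov equation
\begin{equation}\label{Vlasov}
\partial_tf+v\cdot\nabla_xf+\nabla_v\cdot(Ff)=0,\qquad F=-\big(E+e+v\times(B+b)\big).
\end{equation}
Here $e$ and $b$ are the emergent fields of $m$, recalled below. The fields $E$ and $B$ solve Maxwell's equations
\begin{equation}\label{Maxwell}
\eps_r\partial_tE-\mu_r^{-1}\nabla\times B=-j,\quad \partial_tB+\nabla\times E=0,\quad \eps_r\nabla\cdot E=\rho,\quad\nabla\cdot B=0,
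\end{equation}
with constants $\eps_r,\mu_r\ge1$ and sources $(\rho,j)=-\int(1,v)f\,dv$. We refer to \eqref{LLG}--\eqref{Maxwell} as the LLG-VM system; see \cite{NT} for the physical background. Its total energy and the associated dissipation law are
\begin{gather}
\EE=\frac12\iint|v|^2f\,dx\,dv+\frac12\big(\eps_r\|E\|_2^2+\mu_r^{-1}\|B\|_2^2\big)+\cE(m),\notag\\
\EE(t)+\alpha\int_0^t\|\partial_tm\|_2^2\,ds\le\EE(0).\label{energy}
\end{gather}

The analysis of this system was begun by Dore\v si\'c and Melcher \cite{DM}. They constructed global distributional solutions for data of finite energy under the further assumptions
\[
f_0\in L^1\cap L^r(\R^6)\ \text{ for some } r>3,\qquad h>1/4 .
\]
They single out $r=3$ as the critical exponent, at which their argument breaks down. We know of no later improvement.

For the Vlasov-Maxwell system alone, the basic theorem of DiPerna and Lions \cite{DL} requires $f_0\in L^1\cap L^2$; see also \cite{Rein}. Whether their solutions are renormalized is not known in general \cite{BBN}. Global regularity for the relativistic system has recently been announced in \cite{OAI}, but that result concerns smooth data. For the repulsive Vlasov-Poisson system, Ambrosio, Colombo and Figalli \cite{ACF} treated all $L^1$ data of finite energy by transporting $f$ along a flow, and quasi-static relativistic models are handled similarly in \cite{BM}. These works use the elliptic regularity of the field, which the full Maxwell equations do not provide.

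Our aim is to solve LLG-VM with no assumption beyond finite energy, and to examine in which sense \eqref{Vlasov} can then hold.

\subsection*{Emergent electromagnetism and the Gau{\ss} law}
The emergent fields are
\begin{equation}\label{emergent}
e_i=m\cdot(\partial_im\times\partial_tm),\qquad b_i=\tfrac12\epsilon_{ijk}\,m\cdot(\partial_jm\times\partial_km).
\end{equation}
The energy controls $\nabla m$ in $L^6$, and hence $e$ in $L^{3/2}$. With only this information, both products $ef$ and $(j\cdot\nabla)m$ call for $r\ge3$.

We show that $\nabla m$ is in fact bounded at almost every time, however rough $f$ is. Since the charge density has a sign, the Gau{\ss} law bounds the charge in a ball of radius $\varrho$ by $C\varrho^{1/2}\|E\|_2$. Together with the kinetic energy this gives
\[
\int_{|x-y|<\varrho}|j(y)|\,dy\le C\varrho^{1/4}.
\]
At a fixed time, \eqref{LLG} is a fourth order elliptic system in which $\partial_tm\in L^2$ is a source. This point of view is familiar from the partial regularity theory of LLG \cite{Mel}. The fundamental solution of $\Delta^2$ in $\R^3$ has a bounded gradient, so the bound on $j$ makes the spin torque a small perturbation at small scales.

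\subsection*{Main results}

\subsubsection*{Notation and function spaces}
We write $u=m-\hat e_3$, and $m\in H^s(\R^3;\Sph)$ means that $|m|=1$ and $u\in H^s$. The $L^p$ norm is $\|\cdot\|_p$. The bracket $\langle\cdot,\cdot\rangle$ stands for the $L^2(\R^3)$ product and for the duality of $H^{-2}$ and $H^2$. Phase space points are $z=(x,v)$, and $\cB_\varrho(y)$ is a ball in $\R^3$, with $\cB_\varrho=\cB_\varrho(0)$. Constants may depend on $\alpha,h,\eps_r,\mu_r$ without mention.

Let $\Gamma=C([0,\infty);\R^6)$, with locally uniform convergence, and put $\pi_t\gamma=\gamma(t)$. A \emph{characteristic} of a locally integrable force $F$ is a locally absolutely continuous path $\gamma=(X,V)$ with $\dot X=V$ and $\dot V=F(t,X,V)$ almost everywhere. A \emph{generalized flow} of $F$ on a Borel set $\Omega\subset\R^6$ is a Borel measure $\nu$ on $\Gamma$ that is concentrated on characteristics and satisfies
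\[
(\pi_0)_\#\nu=\one_\Omega\,dz,\qquad(\pi_t)_\#\nu\le dz\quad\text{for all }t\ge0 .
\]
By Fubini's theorem, this does not depend on the representative of $F$. The flow transports a function $g\ge0$ vanishing outside $\Omega$ to the density $S_tg$ defined by
\[
\int\phi\,S_tg\,dz=\int\phi(\gamma(t))\,g(\gamma(0))\,d\nu(\gamma).
\]
For a smooth volume preserving flow $Z$ this is $S_tg=g\circ Z(t)^{-1}$. Measures of this kind go back to Brenier \cite{Bre1} and Ambrosio \cite{Amb}.

\subsubsection*{Global weak solutions of the LLG-VM system}
We call $(m_0,f_0,E_0,B_0)$ a \emph{finite energy datum} if $m_0\in H^2(\R^3;\Sph)$, $E_0,B_0\in L^2$, $0\le f_0\in L^1_\loc(\R^6)$ and
\[
\iint|v|^2f_0\,dx\,dv<\infty,\qquad\eps_r\nabla\cdot E_0=-\int f_0\,dv,\qquad\nabla\cdot B_0=0 .
\]
The total mass is allowed to be infinite.

\begin{defn}\label{def}
A \emph{weak solution} with this datum is a quadruple $(m,f,E,B)$ with the following properties.
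\begin{enumerate}
\item[(a)] $|m|=1$ and $u\in L^\infty(0,T;H^2)\cap H^1(0,T;L^2)$ for all $T$. The fields $E,B$ are weakly continuous in time with values in $L^2$, and $(m,E,B)(0)=(m_0,E_0,B_0)$.
\item[(b)] $\rho$, $j$ and $(j\cdot\nabla)m$ are locally integrable on $[0,\infty)\times\R^3$, and \eqref{LLG}, \eqref{Maxwell} hold in the sense of distributions.
\item[(c)] $f(t)=S_tf_0$ for a generalized flow of $F$ on $\{f_0>0\}$.
\item[(d)] The inequality \eqref{energy} holds for every $t\ge0$.
\end{enumerate}
\end{defn}

In (b) we use $\langle m\times\Delta^2m,\phi\rangle=-\langle\Delta m,\Delta(m\times\phi)\rangle$. Property (c) implies the distributional form of \eqref{Vlasov} whenever $Ff$ is locally integrable (Lemma \ref{lem:flow}).

\begin{thm}\label{thm:main}
Let $\alpha>0$ and $h\in\R$. Every finite energy datum gives rise to a global weak solution. It satisfies $f\in C([0,\infty);\mathscr D'(\R^6))$ and, for all $T<\infty$,
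\[
\nabla m\in L^8(0,T;L^\infty(\R^3)),\qquad e\in L^{8/5}(0,T;L^2(\R^3)).
\]
Moreover:
\begin{enumerate}
\item[(i)] $\|f(t)\|_r\le\|f_0\|_r$ for $1\le r\le\infty$, with equality for $r=1$.
\item[(ii)] If $f_0\in L^2(\R^6)$, then $Ff\in L^1_\loc([0,\infty)\times\R^6)$, and \eqref{Vlasov} with initial value $f_0$ holds in the sense of distributions.
\item[(iii)] In general, $f$ is the increasing limit of bounded distributional solutions of \eqref{Vlasov} with the same force $F$ and with initial values $\min(f_0,k)$, $k\in\mathbb N$.
\end{enumerate}
\end{thm}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item Part (ii) contains \cite[Theorem 1]{DM}. For $h>1/4$ the energy $\cE(m)$ is comparable to $\|u\|_{H^2}^2$, so \eqref{energy} gives bounds that are uniform in time. Continuity in negative Sobolev spaces follows from weak continuity and compact embedding. We thus pass from $r>3$ to the DiPerna-Lions exponent $r=2$, and we drop the finite mass and the restriction on $h$.

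\item If $m_0=\hat e_3$, our construction gives $m\equiv\hat e_3$. It then solves the Vlasov-Maxwell system, in the sense of Definition \ref{def}, for all data of finite energy. This seems to be new below $L^2$. We do not claim that $f$ is renormalized, since characteristics may branch. Young measures have been used to get around a related lack of renormalization for Vlasov-Maxwell-Boltzmann systems \cite{ASR}.

\item By (a), $m\in C([0,\infty);H^s(\R^3;\Sph))$ for $s<2$. The evolution is therefore a homotopy, and it preserves the Hopf invariant.
\end{enumerate}

One would like (ii) to hold for all data of finite energy. This is false, and no other choice of weak solution repairs it. Let $\mathcal X$ be the set of finite energy data with $m_0=\hat e_3$, $f_0\in L^1(\R^6)$ and $f_0=0$ for $|v|>1$. It is a complete metric space for the $L^1\times L^2\times L^2$ distance of $(f_0,E_0,B_0)$.

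\begin{thm}\label{thm:neg}
Let $\alpha>0$, $h>1/4$ and $\eps_r=\mu_r=1$. There is a dense $G_\delta$ subset of $\mathcal X$ such that every weak solution with datum in this subset satisfies
\begin{equation}\label{IT}
I(T):=\int_0^T\!\!\int_{|x|\le3}\int_{|v|\le1}|F|\,f\,dv\,dx\,dt=\infty\qquad\text{for all }T>0 .
\end{equation}
\end{thm}

The theorem applies in particular to the Vlasov-Maxwell system.

\subsubsection*{Further questions and possible extensions}
\begin{enumerate}
\item We do not know whether (ii) holds for $f_0\in L^1\cap L^r$ with $1<r<2$. Also, the divergence in Theorem \ref{thm:neg} is produced at $t=0$. The theorem says nothing about integrability on compact subsets of $\{t>0\}$, or about solutions that violate (c) or (d).
\item Uniqueness, equality in \eqref{energy}, and the undamped case $\alpha=0$ remain open.
\item Our bound on the current uses that all particles carry the same charge. Several species would need a substitute for Lemma \ref{lem:gauss}.
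\end{enumerate}

\section{Estimates for the Landau-Lifshitz-Gilbert equation}

All estimates in this section are at a fixed time. For $u=m-\hat e_3\in H^2$ we put
\[
W=\Delta^2u+\Delta u+hu\in H^{-2},\qquad P\xi=-m\times(m\times\xi).
\]
Thus $W$ is the first variation of $\cE$. Multiplication by $m$ is bounded on $H^2$, $L^2$ and $H^{-2}$. If $|m|=1$, then $P$ is the projection onto the tangent plane of $\Sph$, and $|\nabla m|^2=-m\cdot\Delta m\le|\Delta m|$. In that case every scalar function $\theta\in H^2$ satisfies
\begin{equation}\label{normal}
\Delta m\cdot\Delta(\theta m)=\theta|\Delta m|^2+2\sum_k\partial_k\theta\,\partial_km\cdot\Delta m-|\nabla m|^2\Delta\theta .
\end{equation}

We begin with the bound on the current.

\begin{lem}\label{lem:gauss}
Let $N,\kappa\ge0$ and $J$ be locally integrable, with $|J|^2\le N\kappa$ and $\|\kappa\|_1\le A$. Suppose that $N\le\nabla\cdot D$ in the sense of distributions, where $\|D\|_2\le A$. Then
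\[
\sup_x\int e^{-\lambda|x-y|}|J(y)|\,dy\le CA\lambda^{-1/4}\qquad\text{for all }\lambda>0 .
\]
\end{lem}

\begin{proof}
We have $\int N\phi\le A\|\nabla\phi\|_2$ for Lipschitz functions $\phi\ge0$ with compact support. By monotone convergence this extends to $\phi(y)=e^{-2\lambda|x-y|}$, for which $\|\nabla\phi\|_2=C\lambda^{-1/2}$. Hence
$\int\phi^{1/2}|J|\le(\int N\phi)^{1/2}\|\kappa\|_1^{1/2}\le CA\lambda^{-1/4}$.
\end{proof}

\subsection*{The Lipschitz bound}
For $0<\eps\le1$ let $R=(1-\eps^2\Delta)^{-1}$. This operator is self-adjoint, gains two derivatives, and is the convolution with a probability density. For $J\in L^2$ define
\begin{equation}\label{tau}
\tau=-PW-m\times(J\cdot\nabla)Rm\in H^{-2},\qquad\sigma=R\tau\in L^2 .
\end{equation}
Formally, for $\eps=0$ and $J=j$, equation \eqref{LLG} reads $\alpha\partial_tm+m\times\partial_tm=\tau$.

\begin{lem}\label{lem:lip}
Let $m\in H^2(\R^3;\Sph)$ with $\|u\|_{H^2}\le A$. Let $J\in L^2$ satisfy $\int e^{-\lambda|x-y|}|J(y)|\,dy\le A\lambda^{-1/4}$ for all $x$ and all $\lambda\ge1$. Then
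\[
\|\nabla Rm\|_\infty\le C\big(1+\|\sigma\|_2^{1/4}\big),
\]
where $C$ depends on $A$ but not on $\eps$.
\end{lem}

\begin{proof}
The left side is finite because $Ru\in H^4$. Let $\lambda\ge1$. The fundamental solution of $(\lambda^2-\Delta)^2$ is $G(x)=e^{-\lambda|x|}/(8\pi\lambda)$. Fix a point $x$, an index $k$ and a unit vector $\xi$, and put $\phi(y)=\partial_kG(x-y)\,\xi$. Then $\phi\in L^2\cap W^{2,1}$, and
\begin{equation}\label{kernel}
|\phi|\le e^{-\lambda|x-y|},\quad|\nabla\phi|\le\frac C{|x-y|},\quad|\nabla^2\phi|\le\frac C{|x-y|^2},\quad\|\phi\|_2\le C\lambda^{-3/2}.
\end{equation}
With $\psi=R\phi\in H^2$ we have
\[
\xi\cdot\partial_kRm(x)=\langle\Delta^2u,\psi\rangle-2\lambda^2\langle\Delta u,\psi\rangle+\lambda^4\,\xi\cdot(G*\partial_kRu)(x).
\]
Since $\|G\|_{6/5}=C\lambda^{-7/2}$ and $\|\nabla u\|_6\le CA$, the last two terms are at most $CA\lambda^{1/2}$ in modulus. In the first term we split $\psi=P\psi+(m\cdot\psi)m$ and use \eqref{tau}:
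\[
\langle\Delta^2u,\psi\rangle=-\langle\sigma,\phi\rangle-\langle m\times(J\cdot\nabla)Rm,\psi\rangle-\langle\Delta u+hu,P\psi\rangle+\big\langle\Delta m,\Delta((m\cdot\psi)m)\big\rangle .
\]
The function $\psi$ is an average of translates of $\phi$. Therefore the first three terms on the right are bounded by
\[
C\lambda^{-3/2}\|\sigma\|_2+A\lambda^{-1/4}\|\nabla Rm\|_\infty+CA .
\]
By \eqref{normal} and $|\nabla m|^2\le|\Delta m|$, the fourth term is bounded by
\[
C\int|\Delta m|^2|\psi|+|\Delta m||\nabla m||\nabla\psi|+|\nabla m|^2|\Delta\psi|\,dy .
\]
Hardy's inequality gives $\int|\nabla m(y)|^2|x'-y|^{-2}dy\le4\|\Delta m\|_2^2$ for every $x'$. By \eqref{kernel} and averaging over translates, the fourth term is thus at most $CA^2$. Taking the supremum over $x,k,\xi$, we obtain
\[
\|\nabla Rm\|_\infty\le C\big(A\lambda^{1/2}+A^2+\lambda^{-3/2}\|\sigma\|_2\big)+CA\lambda^{-1/4}\|\nabla Rm\|_\infty .
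\]
Choose $\lambda=\lambda_0+\|\sigma\|_2^{1/2}$, with $\lambda_0=\lambda_0(A)\ge1$ so large that the last term can be absorbed.
\end{proof}

\subsection*{An exterior estimate}
For $h<1/4$ the energy $\cE$ is not weakly lower semicontinuous. The next lemma will serve to rule out losses at spatial infinity.

\begin{lem}\label{lem:ext}
Let $m\in H^2(\R^3;\Sph)$ with $\|u\|_{H^2}\le A$. Let $L\ge1$, and let $0\le\zeta\le1$ be smooth with $|\nabla\zeta|+|\nabla^2\zeta|\le A/L$. Then $w=\zeta u$ satisfies
\[
\big\langle W,\zeta^2(\alpha Pu+m\times u)\big\rangle\ge-C\|w\|_2^2-C/L,\qquad C=C(A).
\]
\end{lem}

\begin{proof}
We have $m\times u=\hat e_3\times u$ and $Pu=u-\theta m$ with $\theta=m\cdot u=|u|^2/2$. Both fields are bounded in $H^2$, so terms in which a derivative falls on $\zeta$ are $O(1/L)$. Since $\Delta u\cdot(\hat e_3\times\Delta u)=0$, it follows that
\[
\big\langle\Delta^2u,\zeta^2(\alpha Pu+m\times u)\big\rangle=\alpha\|\Delta w\|_2^2-\alpha\int\zeta^2\Delta m\cdot\Delta(\theta m)\,dx+O(1/L).
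\]
By \eqref{normal}, $|u|\le2$ and $|\nabla u|^2\le|\Delta u|$, we have
\[
|\Delta m\cdot\Delta(\theta m)|\le C\big(|u|^2|\Delta u|^2+|\nabla u|^2|\Delta u|\big).
\]
The last integral is therefore at most $C(\|w\|_\infty^2+\|\nabla w\|_4^2+1/L)$. The lower order part $\Delta u+hu$ of $W$ contributes at most $C(\|\Delta w\|_2+\|w\|_2)\|w\|_2+C/L$. Since $H^{7/4}$ embeds into $L^\infty\cap W^{1,4}$, interpolation and Young's inequality bound all these errors by $\alpha\|\Delta w\|_2^2+C\|w\|_2^2+C/L$.
\end{proof}

\section{Tools for transport equations}

In this section forces have the form $F=\mathsf E(t,x)+v\times\mathsf B(t,x)$, with $\mathsf E$ and $\mathsf B$ locally integrable on $[0,\infty)\times\R^3$.

\subsection*{Generalized characteristic flow}

\begin{lem}\label{lem:flow}
Let $\nu$ be a generalized flow of $F$ on $\Omega$, and let $g\ge0$ be locally integrable and vanish outside $\Omega$.
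\begin{enumerate}
\item[(i)] $\|S_tg\|_r\le\|g\|_r$ for $1\le r\le\infty$, with equality for $r=1$.
\item[(ii)] If $S_tg$ and $FS_tg$ belong to $L^1_\loc([0,\infty)\times\R^6)$, then $S_tg$ is a distributional solution of \eqref{Vlasov} with initial value $g$. For every bounded Borel function $\chi$ on $\Gamma$, the density of $(\pi_t)_\#(\chi\nu)$ is a distributional solution, and it is bounded by $\sup|\chi|$.
\item[(iii)] If $\int|v|^2S_tg\,dz\le M$ for $t\le T$, then for all $t\le T$, $y\in\R^3$ and $\varrho,L>0$,
\[
\int_{\cB_\varrho(y)\times\R^3}S_tg\,dz\le\int_{\cB_{\varrho+L}(y)\times\R^3}g\,dz+\frac{MT^2}{L^2}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from H\"older's inequality for $\nu$ and the conditions on its marginals. For (ii), let $\phi\in C_c^\infty([0,\infty)\times\R^6)$. Every characteristic satisfies
\[
-\phi(0,\gamma(0))=\int_0^\infty(\partial_t\phi+v\cdot\nabla_x\phi+F\cdot\nabla_v\phi)(t,\gamma(t))\,dt .
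\]
We integrate against $g(\gamma(0))\,d\nu$, or against $\chi\,d\nu$, and apply Fubini's theorem. Part (iii) follows from Chebyshev's inequality and
\begin{equation}\label{displ}
\int|X(t)-X(0)|^2g(\gamma(0))\,d\nu\le t\int_0^t\!\!\int|v|^2S_sg\,dz\,ds .\qedhere
\end{equation}
\end{proof}

\subsection*{Velocity averaging}
We use the following case of the averaging theorem of \cite{DL}. It corresponds to one $v$-derivative and $p=q=3/2$ in the version quoted as \cite[Theorem 4]{DM}.

\begin{thm}[DiPerna, Lions]\label{thm:DL}
There is $s>0$ with the following property. Let $g\in L^2(\R^7)$ and $G_0,G_1\in L^{3/2}(\R^7)$ be supported in a fixed compact set, and let $\partial_tg+v\cdot\nabla_xg=G_0+\nabla_v\cdot G_1$. Then for each $\psi\in C_c^\infty(\R^3)$,
\[
\Big\|\int g\psi\,dv\Big\|_{H^s(\R^4)}\le C\big(\|g\|_2+\|G_0\|_{3/2}+\|G_1\|_{3/2}\big).
\]
\end{thm}

\begin{lem}\label{lem:avg}
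Let $g^k$ be uniformly bounded solutions of \eqref{Vlasov} on $(0,T)\times\R^6$, with forces $F^k$ bounded in $L^{3/2}_\loc$. For $\psi\in C_c^\infty(\R^3)$, the averages $\int g^k\psi\,dv$ are relatively compact in $L^q((0,T)\times\cB_\varrho)$ for all $q,\varrho<\infty$.
\end{lem}

\begin{proof}
Multiply $g^k$ by a cutoff in $(t,x,v)$, and apply Theorem \ref{thm:DL} and Rellich's theorem. This gives compactness in $L^2_\loc((0,T)\times\R^3)$. The claim follows because the averages are uniformly bounded.
\end{proof}

\subsection*{Compactness of generalized flows}
The decomposition into bounded pieces and the weighted estimate that prevents escape to infinity are taken from \cite{ACF}. To pass to the limit with forces that converge only weakly, we apply velocity averaging to every reweighting of the path measure.

\begin{prop}\label{prop:flow}
Let $\mathsf E^\eps\wto\mathsf E$ and $\mathsf B^\eps\wto\mathsf B$ in $L^{3/2}(0,T;L^2(\R^3))$ for all $T$, along a sequence $\eps\to0$. Let $\nu^\eps$ be generalized flows of the corresponding forces $F^\eps$ on a fixed set $\Omega$. Suppose that $\Omega$ is an increasing union of bounded Borel sets $\Omega_k$ with
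\[
\limsup_{\eps\to0}\,\sup_{t\le T}\int|v|^2S_t^\eps\one_{\Omega_k}\,dz<\infty\qquad\text{for all }k,T .
\]
Then there are a subsequence and a generalized flow $\nu$ of $F$ on $\Omega$ such that $S_t^\eps g\wto S_tg$ weakly* in $L^\infty$, for every $t$ and every bounded $g\ge0$ vanishing outside some $\Omega_k$.
\end{prop}

\begin{proof}
Put $\Omega_0=\emptyset$. Let $\nu_k^\eps$ be the restriction of $\nu^\eps$ to the paths that start in $\Omega_k\setminus\Omega_{k-1}$.

\textbf{\textit{Step 1}} We show that $(\nu_k^\eps)_\eps$ is tight for each $k$. Let $g^\eps(t)\le1$ be the density of $(\pi_t)_\#\nu_k^\eps$. Since $(1+|v|)^{-4}$ is integrable on $\R^3$, the Cauchy-Schwarz inequality gives, for $t\le T$ and small $\eps$,
\[
\Big\|\int\frac{g^\eps(t)}{1+|v|}\,dv\Big\|_{L^2_x}^2\le C\int(1+|v|)^2g^\eps(t)\,dz\le C_{k,T}.
\]
Along characteristics, $|\frac d{dt}\log(1+|V|^2)|\le4|\mathsf E^\eps(t,X)|/(1+|V|)$. Hence
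\[
\int\sup_{t\le T}\log(1+|V(t)|^2)\,d\nu_k^\eps\le C_{k,T}\Big(1+\int_0^T\|\mathsf E^\eps\|_2\,dt\Big).
\]
Outside a set of arbitrarily small measure, uniformly in $\eps$, the paths therefore stay in a fixed ball $Q\subset\R^6$ up to time $T$. The integral of $\int_0^T|\dot\gamma|^{3/2}dt$ over these paths is at most $\int_0^T\!\int_Q|(v,F^\eps)|^{3/2}dz\,dt\le C$. Tightness now follows from Chebyshev's inequality and the Arzel\`a-Ascoli theorem.

By Prokhorov's theorem and a diagonal argument, we may assume that $\nu_k^\eps\to\nu_k$ narrowly for each $k$. The measure $\nu=\sum_k\nu_k$ has the required marginals. The convergence of $S_t^\eps g$ is clear if $g$ is the restriction to $\Omega_k$ of a continuous function. It extends to all bounded $g$ by approximation in $L^1$, using Lemma \ref{lem:flow}(i).

\textbf{\textit{Step 2}} We show that $\nu_k$ is concentrated on characteristics of $F$. Let $\chi\in C_b(\Gamma)$, and let $g_\chi^\eps(t)$ and $g_\chi(t)$ be the densities of $(\pi_t)_\#(\chi\nu_k^\eps)$ and $(\pi_t)_\#(\chi\nu_k)$. They are uniformly bounded, and $g_\chi^\eps(t)\wto g_\chi(t)$ weakly* for every $t$. For $\phi(z)=\phi_1(x)\phi_2(v)$ with $\phi_i\in C_c^\infty(\R^3)$ we have, as in Lemma \ref{lem:flow}(ii),
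\[
\int\phi\,\big(g_\chi^\eps(t)-g_\chi^\eps(0)\big)\,dz=\int_0^t\!\!\int(v,F^\eps)\cdot\nabla_z\phi\;g_\chi^\eps\,dz\,ds .
\]
The force term is a finite sum of products of components of $\mathsf E^\eps,\mathsf B^\eps$ with velocity averages of $g_\chi^\eps$. By Lemma \ref{lem:avg}, these averages converge strongly in $L^3((0,t)\times\cB_\varrho)$ for every $\varrho$. We can thus pass to the limit and obtain
\[
\int\chi(\gamma)\Big[\phi(\gamma(t))-\phi(\gamma(0))-\int_0^t\big((v,F)\cdot\nabla_z\phi\big)(s,\gamma(s))\,ds\Big]d\nu_k(\gamma)=0 .
\]
The bracket is in $L^1(\nu_k)$ and $\chi$ is arbitrary, so the bracket vanishes $\nu_k$-almost everywhere. Moreover, $F$ is locally integrable along $\nu_k$-almost every path, because $(\pi_s)_\#\nu_k\le dz$. It remains to let $t$ run through the rationals, and $\phi$ through countably many functions that agree with the coordinate functions on larger and larger balls.
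\end{proof}

\section{Proof of Theorem \ref{thm:main}}

As in \cite{DL,DM}, we mollify the coupling in a way that respects the energy balance. We also regularize LLG itself. This turns the system into an ODE in a Banach space, and Lemma \ref{lem:lip} applies directly to its solutions.

\subsection*{Regularized LLG-VM system}
Fix $0<\eps\le1$. Let $K$ denote an even, non-negative, smooth mollifier supported in $\cB_\eps$, and also the convolution with it. Put $f_0^\eps=f_0\one_{\{|z|\le1/\eps\}}$. The unknowns are $m,E,B$ and a continuous map $(X,V)$ from $\{|z|\le1/\eps\}$ to $\R^6$. Define
\[
(N,J,\kappa)(x)=\int\big(1,-V(z),|V(z)|^2\big)\,K(x-X(z))\,f_0^\eps(z)\,dz .
\]
With $\sigma$ as in \eqref{tau}, we consider the system
\begin{gather}
(1+\alpha^2)\,\partial_tm=PR(\alpha\sigma-m\times\sigma),\label{regLLG}\\
\partial_tX=V,\qquad\partial_tV=F(t,X,V),\qquad F=-K(E+e)-v\times K(B+b),\label{regV}\\
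\eps_r\partial_tE=\mu_r^{-1}\nabla\times KB-J,\qquad\partial_tB=-\nabla\times KE.\label{regM}
\end{gather}
Here $b$ is given by \eqref{emergent}, while
\[
e_i=m\cdot(\partial_iRm\times\partial_tm).
\]
The initial values of $m$, $(X,V)$, $E$, $B$ are $m_0$, the identity, $KE_0$, $B_0$. We write $\EE^\eps$ for the total energy, with kinetic part $\frac12\|\kappa\|_1$. Then $\EE^\eps(0)\le\EE(0)$.

\subsection*{Global solution to the regularized system}

\begin{lem}\label{lem:reg}
The system \eqref{regLLG}--\eqref{regM} has a unique global solution. It satisfies $|m|=1$ and
\begin{equation}\label{regenergy}
\EE^\eps(t)+\alpha\int_0^t\|\partial_tm\|_2^2\,ds\le\EE(0).
\end{equation}
For every $T$ there is a constant $C_T$, independent of $\eps$, such that
\begin{gather}
\sup_{t\le T}\big(\|u\|_{H^2}+\|E\|_2+\|B\|_2+\|\kappa\|_1\big)+\int_0^T\|\sigma\|_2^2+\|\partial_tm\|_2^2\,dt\le C_T,\label{bounds}\\
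\|\nabla Rm\|_{L^8(0,T;L^\infty)}+\|e\|_{L^{8/5}(0,T;L^2)}+\|b\|_{L^\infty(0,T;L^2)}\le C_T.\label{bounds2}
\end{gather}
\end{lem}

\begin{proof}
We regard $(u,(X,V),E,B)$ as an element of $H^2\times C\times L^2\times L^2$. The operator $R$ maps $H^{-2}$ to $L^2$ and $L^2$ to $H^2$. The operator $K$ maps $L^1+L^2$ to $C_b^1$, and $e,b\in L^1$. Hence the right sides of \eqref{regLLG}--\eqref{regM} are Lipschitz on bounded sets, and there is a unique maximal $C^1$ solution. Since $m\cdot P\xi=0$ for all $\xi$, the constraint $|m|=1$ persists. In particular $P\tau=\tau$.

We pair \eqref{regLLG} with $\tau$ and compare with the definition of $\tau$:
\[
\frac\alpha{1+\alpha^2}\|\sigma\|_2^2=\langle\tau,\partial_tm\rangle=-\frac d{dt}\cE(m)-\langle J,e\rangle .
\]
As $K$ is even, the kinetic energy has derivative $\langle J,E+e\rangle$, and the Maxwell energy has derivative $-\langle J,E\rangle$. Adding up and estimating \eqref{regLLG} in $L^2$, we get
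\[
\frac d{dt}\EE^\eps+\frac\alpha{1+\alpha^2}\|\sigma\|_2^2=0,\qquad(1+\alpha^2)\|\partial_tm\|_2^2\le\|\sigma\|_2^2 .
\]
This proves \eqref{regenergy}.

From $2\|\nabla u\|_2^2\le\|\Delta u\|_2^2+\|u\|_2^2$ we see that $\cE(m)+(1+|h|)\|u\|_2^2\ge c\|u\|_{H^2}^2$. The quantity $Y=\EE^\eps+(1+|h|)\|u\|_2^2$ satisfies
\[
Y'+\frac\alpha{1+\alpha^2}\|\sigma\|_2^2\le C\|u\|_2\|\sigma\|_2\le\frac\alpha{2(1+\alpha^2)}\|\sigma\|_2^2+CY .
\]
Gronwall's inequality yields \eqref{bounds} on the interval of existence. The speed $|V|$ changes at a rate of at most
\[
\|K(E+e)\|_\infty\le C_\eps\big(\|E\|_2+\|\nabla u\|_2\|\partial_tm\|_2\big),
\]
which is integrable in time. So the solution stays bounded on bounded intervals, and it is global.

Next, $\partial_tN=\nabla\cdot J=-\eps_r\partial_t\nabla\cdot E$. The constraint on the datum therefore gives
\begin{equation}\label{reggauss}
N+\eps_r\nabla\cdot E=K\int(f_0^\eps-f_0)\,dv\le0 .
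\end{equation}
Since $|J|^2\le N\kappa$, Lemma \ref{lem:gauss} applies with $D=-\eps_rE$. Lemma \ref{lem:lip} then gives $\|\nabla Rm\|_\infty^8\le C_T(1+\|\sigma\|_2^2)$ for $t\le T$. The rest of \eqref{bounds2} follows from $|e|\le|\nabla Rm||\partial_tm|$ and $|b|\le|\nabla m|^2\le|\Delta m|$.
\end{proof}

The regularized equation is close to LLG in the following sense.

\begin{lem}\label{lem:consistent}
For $t\le T$ and $\psi\in H^2$,
\begin{equation}\label{LLform}
\big|(1+\alpha^2)\langle\partial_tm,\psi\rangle-\langle\tau,\alpha P\psi+m\times\psi\rangle\big|\le C_T\,\eps^2\|\sigma\|_2\|\psi\|_{H^2}.
\end{equation}
\end{lem}

\begin{proof}
We have $\|RP\psi-P\psi\|_2\le\eps^2\|\Delta P\psi\|_2$. Up to an admissible error, \eqref{regLLG} thus shows that $(1+\alpha^2)\langle\partial_tm,\psi\rangle$ equals
\[
\langle\alpha\sigma-m\times\sigma,P\psi\rangle=\langle\sigma,\alpha P\psi+m\times\psi\rangle .
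\]
Now use $\tau=\sigma-\eps^2\Delta\sigma$.
\end{proof}

\subsection*{Compactness}
We restore the index $\eps$ and pass to subsequences without relabeling. The force $F^\eps$ is continuous in $t$, smooth in $z$ and of linear growth, and $\nabla_v\cdot F^\eps=0$. Its classical flow preserves volume and defines a generalized flow $\nu^\eps$ on $\Omega=\{f_0>0\}$. Put $f^\eps(t)=S_t^\eps f_0^\eps$, and let $\rho^\eps,j^\eps$ be its charge and current. Then $N^\eps=-K\rho^\eps$ and $J^\eps=Kj^\eps$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{\textit{Step 1}} (The fields.) By \eqref{bounds} and the Aubin-Lions lemma, there is a field $m$ as in Definition \ref{def}(a) such that, for all $T$ and $s<2$,
\[
m^\eps\to m\ \text{ in }C([0,T];H^s_\loc),\qquad(\partial_tm^\eps,\Delta m^\eps)\wto(\partial_tm,\Delta m)\ \text{ in }L^2(0,T;L^2).
\]
In particular $m^\eps\to m$ locally uniformly. Also $\|\nabla Rm^\eps-\nabla m^\eps\|_2\le C_T\eps$. So $e^\eps$ and $b^\eps$ converge in the sense of distributions to the fields \eqref{emergent} of $m$. By \eqref{bounds2} they converge weakly in $L^{8/5}(0,T;L^2)$, and $\nabla m\in L^8(0,T;L^\infty)$.

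By Lemma \ref{lem:gauss}, $J^\eps$ is bounded in $L^\infty(0,T;L^1_\loc)$. Hence \eqref{regM} shows that $E^\eps,B^\eps$ are equicontinuous in time as distributions in $x$. We may assume that they converge weakly in $L^2$, for every $t$, to weakly continuous limits $E,B$. The forces $F^\eps$ then converge to the force $F$ of \eqref{Vlasov} in the sense of Proposition \ref{prop:flow}.

\textbf{\textit{Step 2}} (The electrons.) Let $\Omega_k=\{|z|<k,\ 1/k\le f_0\le k\}$. For $\eps\le1/k$ we have $\one_{\Omega_k}\le kf_0^\eps$, so Proposition \ref{prop:flow} applies. It provides a generalized flow $\nu$ of $F$ on $\Omega$, and we define $f(t)=S_tf_0$. Put
\[
f_k^\eps(t)=S_t^\eps(f_0\one_{\Omega_k}),\qquad f_k(t)=S_t(f_0\one_{\Omega_k}).
\]
Then $f_k^\eps(t)\wto f_k(t)$ weakly* as $\eps\to0$, and $f_k(t)$ increases to $f(t)$. Consequently
\begin{equation}\label{kinlsc}
\int|v|^2f(t)\,dz\le\liminf_{\eps\to0}\int|v|^2f^\eps(t)\,dz\le C_T\qquad(t\le T).
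\end{equation}
By Lemma \ref{lem:flow}(iii), the masses of $f^\eps(t)-f_k^\eps(t)$ and $f(t)-f_k(t)$ in $\cB_\varrho\times\R^3$ are at most
\[
\int_{(\cB_{\varrho+L}\times\R^3)\setminus\Omega_k}f_0\,dz+C_TL^{-2}.
\]
Choosing first $L$ and then $k$ large, we see that these masses tend to zero as $k\to\infty$, uniformly in $t\le T$ and $\eps\le1/k$. Each $f_k$ is weakly continuous in time by dominated convergence, so $f\in C([0,\infty);\mathscr D')$.

Now define $(\rho_k^\eps,j_k^\eps)=-\int_{|v|\le k}(1,v)f_k^\eps\,dv$, and similarly $(\rho_k,j_k)$. The mass bound, the kinetic energy bound and the Cauchy-Schwarz inequality give
\begin{equation}\label{tails}
\lim_{k\to\infty}\ \sup_{t\le T,\ \eps\le1/k}\big\|(\rho^\eps,j^\eps)-(\rho_k^\eps,j_k^\eps)\big\|_{L^1(\cB_\varrho)}=0 .
\end{equation}
The same holds for $(\rho,j)-(\rho_k,j_k)$. For fixed $k$, the functions $(\rho_k^\eps,j_k^\eps)$ are uniformly bounded and converge weakly* to $(\rho_k,j_k)$ for each $t$. It follows that $(N^\eps,J^\eps)\to(-\rho,j)$ in the sense of distributions.

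\textbf{\textit{Step 3}} (The equations.) Passing to the limit in \eqref{regM}, \eqref{reggauss} and $\nabla\cdot B^\eps=0$ gives \eqref{Maxwell}.

For LLG, let $\phi\in C_c^\infty((0,T)\times\R^3;\R^3)$ and take $\psi=\phi+\alpha m^\eps\times\phi$ in \eqref{LLform}. Then $\alpha P^\eps\psi+m^\eps\times\psi=(1+\alpha^2)m^\eps\times\phi$, and we obtain
\[
\int_0^T\langle\partial_tm^\eps-\alpha m^\eps\times\partial_tm^\eps,\phi\rangle+\langle W^\eps,m^\eps\times\phi\rangle+\langle(J^\eps\cdot\nabla)Rm^\eps,P^\eps\phi\rangle\,dt=O(\eps^2).
\]
As in \cite{DM}, the leading part of the second term is
\[
\Big\langle\Delta m^\eps,\ 2\sum_i\partial_im^\eps\times\partial_i\phi+m^\eps\times\Delta\phi\Big\rangle .
\]
So the first two terms converge by Step 1. In the third term, replacing $J^\eps$ by $Kj_k^\eps$ causes an error of at most
\[
C\sup_{t\le T}\|j^\eps-j_k^\eps\|_{L^1(\cB_\varrho)}\int_0^T\|\nabla Rm^\eps\|_\infty\,dt
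\]
for a suitable $\varrho$. By \eqref{bounds2} and \eqref{tails}, this tends to zero as $k\to\infty$, uniformly in $\eps\le1/k$. The same is true when $j$ is replaced by $j_k$ in the limit expression, and $(j\cdot\nabla)m$ is locally integrable. For fixed $k$, we have $Kj_k^\eps\wto j_k$ weakly* in $L^\infty$, while $\nabla Rm^\eps\to\nabla m$ in $L^2_\loc$. The third term therefore converges to $\int_0^T\langle(j\cdot\nabla)m,P\phi\rangle\,dt$. Since $(j\cdot\nabla)m$ is tangent, \eqref{LLG} follows.

\textbf{\textit{Step 4}} (The energy inequality.) We claim that $u^\eps\to u$ in $C([0,T];L^2(\R^3))$. Let $\zeta(x)=\zeta_1(x/L)$, where $0\le\zeta_1\le1$ is smooth, vanishes on $\cB_1$ and equals $1$ outside $\cB_2$. Put $w=\zeta u^\eps$. We take $\psi=\zeta^2u^\eps$ in \eqref{LLform} and apply Lemma \ref{lem:ext}:
\begin{equation}\label{far}
\frac d{dt}\|w\|_2^2\le C_T\Big(\|w\|_2^2+\frac1L+\eps^2\|\sigma^\eps\|_2+\|\nabla Rm^\eps\|_\infty\int|J^\eps||w|\,dx\Big).
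\end{equation}
Sobolev's inequality on unit cubes gives
\[
\Big(\int|J^\eps||w|\,dx\Big)^2\le\|\kappa^\eps\|_1\int N^\eps|w|^2dx\le C_T\|w\|_{H^2}^2\sup_{|y|\ge L}\int_{\cB_3(y)\times\R^3}f^\eps(t)\,dz .
\]
The supremum tends to zero as $L\to\infty$, uniformly in $\eps$ and $t\le T$. This follows from Lemma \ref{lem:flow}(iii), because the Gau{\ss} law for the datum implies, for each fixed $\varrho$,
\[
\int_{\cB_\varrho(y)\times\R^3}f_0\,dz\le C_\varrho\|E_0\|_{L^2(\cB_{\varrho+1}(y))}\to0\qquad\text{as }|y|\to\infty .
\]
By \eqref{far}, \eqref{bounds}, \eqref{bounds2} and Gronwall's inequality,
\[
\lim_{L\to\infty}\limsup_{\eps\to0}\sup_{t\le T}\|w\|_2=0 .
\]
Together with the local convergence, this proves the claim.

By interpolation, $u^\eps(t)\to u(t)$ in $H^1$. Hence $\cE(m(t))\le\liminf\cE(m^\eps(t))$ for every $t$. Now \eqref{energy} follows from \eqref{regenergy}, \eqref{kinlsc} and weak lower semicontinuity of the remaining norms. Thus $(m,f,E,B)$ is a weak solution.

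\textbf{\textit{Step 5}} Part (i) is Lemma \ref{lem:flow}(i). If $f_0\in L^2$, then $f\in L^\infty(0,\infty;L^2(\R^6))$. Since $E,B,e,b\in L^{8/5}(0,T;L^2)$, the product $Ff$ is locally integrable, and (ii) follows from Lemma \ref{lem:flow}(ii). The same lemma, applied to $S_t\min(f_0,k)$, gives (iii).
\end{proof}

\section{Non-integrability of the force term}

In this section we prove Theorem \ref{thm:neg}. We assume that $\eps_r=\mu_r=1$ and $h>1/4$, so that $\cE(m)\ge c\|u\|_{H^2}^2$. We write $U=(E,B)$ and denote elements of $\mathcal X$ by $(f_0,U_0)$.

The idea is to add to a given datum a thin, cold sheet of electrons, which at time $t$ has thickness at most of order $t^2$. Along the sheet we send a wave of very high frequency, with amplitude proportional to $|x_3|^{-1/2}$. The wave hardly moves the electrons, but it exerts on them an oscillating force of size proportional to $1/t$. The electrons are controlled by a modulated energy in the spirit of \cite{Bre2}.

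Call $(f_0,U_0)\in\mathcal X$ \emph{tame} if $f_0$ is bounded and the solution of
\begin{equation}\label{free}
\partial_t\bar E=\nabla\times\bar B,\qquad\partial_t\bar B=-\nabla\times\bar E
\end{equation}
with initial value $U_0$ is bounded on $[0,1]\times\R^3$. The second condition holds if $U_0\in H^2$. Tame data are dense in $\mathcal X$: one mollifies $U_0$ in $x$ and $f_0$ in $(x,v)$, and then contracts $f_0$ slightly in $v$, keeping $\int f_0\,dv$ fixed.

\begin{prop}\label{prop:infl}
Let $d=(f^\flat,U^\flat)$ be tame and $0<\beta<1$. There is an open ball in $\mathcal X$, with center at distance less than $\beta$ from $d$, such that every weak solution with datum in this ball has $I(\beta)\ge1/\beta$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
For $l\in\mathbb N$, let $\mathcal O_l$ be the interior of the set of data all of whose weak solutions satisfy $I(1/l)\ge l$. By Proposition \ref{prop:infl} with $\beta<1/l$, the set $\mathcal O_l$ is dense. By Baire's theorem, $\bigcap_l\mathcal O_l$ is a dense $G_\delta$ set, and on it \eqref{IT} holds.
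\end{proof}

\subsection*{The sheet and the wave}
Let $\chi\ge0$ be smooth and compactly supported in the unit disc of $\R^2$, with $\int\chi=1$. For $0<\delta<1/2$ and $0<\mu<1$ put
\[
g(x,v)=\mu\,\chi(x_1,x_2)\,\frac{\one_{(0,\delta)}(x_3)}\delta\,\frac{\one_{\cB_\delta}(v)}{|\cB_\delta|}.
\]
Let $E^g$ be the curl-free Coulomb field with $\nabla\cdot E^g=-\int g\,dv$. It is $\mu$ times an average of translates of the field of the surface charge $\chi$. The Fourier transform of that field in $(x_1,x_2)$ is bounded by $C|\hat\chi(\xi)|e^{-|\xi||x_3|}$. Hence $\|E^g\|_2+\|E^g\|_\infty\le C\mu$, uniformly in $\delta$. We fix $\mu$ such that $\|g\|_1+\|E^g\|_2<\beta/2$ for all $\delta$.

Let $\bar U=(\bar E,\bar B)$ solve \eqref{free} with initial value $U^\flat+(E^g,0)$. Since $(E^g,0)$ is stationary, $\bar E$ is bounded on $[0,1]\times\R^3$, uniformly in $\delta$.

For $\varphi\in C_c^\infty(\R^3)$ and $k\in\mathbb N$, write $\varphi^t(x)=\varphi(x-t\hat e_1)$ and $\vartheta=k(x_1-t)$. Define
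\[
\mathcal A=\nabla\times\big(k^{-2}\varphi^t\cos\vartheta\ \hat e_3\big),\qquad L_k^\varphi=(E_k^\varphi,B_k^\varphi)=(-\partial_t\mathcal A,\nabla\times\mathcal A).
\]
Both fields are smooth, compactly supported in $x$ and divergence free. They depend only on $x-t\hat e_1$, so $\|L_k^\varphi(t)\|_2$ is constant. The operator $\partial_t^2-\partial_1^2$ annihilates $\mathcal A$, and we find
\begin{equation}\label{beam}
\begin{gathered}
L_k^\varphi=\varphi^t\cos\vartheta\,(\hat e_2,\hat e_3)+O(1/k),\\
\partial_tE_k^\varphi-\nabla\times B_k^\varphi=O(1/k),\qquad\partial_tB_k^\varphi+\nabla\times E_k^\varphi=0,
\end{gathered}
\end{equation}
with errors in $L^2\cap L^\infty$. As amplitude we take
\[
a(x)=c_0\beta\,|\log\delta|^{-1/2}\,\chi_1(x)\,(\delta^2+x_3^2)^{-1/4}.
\]
Here $\chi_1\ge0$ is a fixed smooth cutoff that equals $1$ on $\cB_4$. The absolute constant $c_0>0$ is chosen so that $\|a\|_2\le\beta/8$ for all $\delta$. For large $k$, the datum
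\[
d_k=\big(f^\flat+g,\ \bar U(0)+L_k^a(0)\big)\in\mathcal X
\]
is then at distance less than $\beta$ from $d$.

\subsection*{The lower bound}

\begin{proof}[Proof of Proposition \ref{prop:infl}]
Consider any sequence of weak solutions, indexed by $k\to\infty$, whose data lie within $1/k$ of $d_k$. We shall prove that, for small $\delta$,
\begin{equation}\label{goal}
\liminf_{k\to\infty}I(\beta)\ge c\,|\log\delta|^{1/2},
\end{equation}
with $c>0$ independent of $\delta$. This suffices. Indeed, fix $\delta$ so that the right side exceeds $1/\beta$. Then the ball of radius $1/k$ about $d_k$ has the required property for all large $k$.

We suppress the index $k$ on the solutions. The constants $C,c$ do not depend on $\delta$ or $k$. The symbols $o(1)$ and $O(1/k)$ refer to $k\to\infty$ at fixed $\delta$, uniformly in $t\in[0,1]$.

Split the initial distribution as
\[
f_0=p_0+q_0+r_0,\qquad p_0=\min(f_0,f^\flat),\qquad q_0=\min(f_0-p_0,g).
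\]
Then $r_0\ge0$ and $\|q_0-g\|_1+\|r_0\|_1=o(1)$. Let $p,q,r$ be the images of $p_0,q_0,r_0$ under $S_t$.

\textbf{\textit{Step 1}} (Oscillation.) The energies and masses are bounded. We have $\|e\|_{3/2}\le C\|u\|_{H^2}\|\partial_tm\|_2$ and $\|b\|_2\le\|\Delta m\|_2$, so the forces are bounded in $L^{3/2}_\loc$. By Lemmas \ref{lem:flow} and \ref{lem:avg}, the velocity averages of $p$ and $q$ are relatively compact in $L^3((0,1)\times\cB_\varrho)$ for each $\varrho$.

Velocities $|v|>M$ contribute at most $C/M$ to $\|j\|_1$, and $r$ contributes at most $C\|r_0\|_1^{1/2}=o(1)$. So the currents $j$ are relatively compact in $L^1((0,1)\times\cB_\varrho)$. The Riemann-Lebesgue lemma holds uniformly on compact subsets of $L^1$. For all $\varphi,\psi\in C_c^\infty(\R^3)$ it therefore gives
\begin{equation}\label{RL}
\int_0^t\langle j,E_k^\varphi\rangle\,ds=o(1),\qquad\int_0^t\!\!\int E_k^\varphi\,\psi(v)\,p\,dz\,ds=o(1).
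\end{equation}
Testing Maxwell's equations with $L_k^\varphi$, and using \eqref{beam} and \eqref{RL}, we obtain
\begin{equation}\label{ampl}
\langle U(t),L_k^\varphi(t)\rangle=\langle U(0),L_k^\varphi(0)\rangle+o(1)=\int a\varphi\,dx+o(1).
\end{equation}

\textbf{\textit{Step 2}} (Modulated energy.) Put $D=(D_E,D_B)=U-\bar U-L_k^a$, so that $\|D(0)\|_2=o(1)$. Testing Maxwell's equations with $\bar U$ gives
\[
\langle U(t),\bar U(t)\rangle=\langle U(0),\bar U(0)\rangle-\int_0^t\langle j,\bar E\rangle\,ds .
\]
This is justified by mollifying $\bar U$, since $j\in L^\infty(0,1;L^1)$ and $\bar E$ is bounded. The norms of $\bar U$ and $L_k^a$ are constant in time, and $\langle\bar U,L_k^a\rangle=o(1)$. By \eqref{energy} and \eqref{ampl}, we therefore have
\begin{equation}\label{mod}
\Big[\frac12\int|v|^2f\,dz\Big]_0^t+\frac12\|D(t)\|_2^2+\cE(m(t))+\alpha\int_0^t\|\partial_tm\|_2^2\,ds\le\int_0^t\langle j,\bar E\rangle\,ds+o(1).
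\end{equation}

Choose a radial $\Psi\in C_c^\infty(\R^3)$ with $0\le\Psi\le|v|^2/2$ and $\Psi=|v|^2/2$ for $|v|\le1$. The function $\Theta=|v|^2/2-\Psi$ is non-negative and has bounded second derivatives, so $|\nabla\Theta|^2\le C\Theta$. Since $\Psi$ is radial, integration along characteristics gives
\[
\Big[\int\Psi p\,dz\Big]_0^t=-\int_0^t\!\!\int\nabla\Psi\cdot(E+e)\,p\,dz\,ds .
\]
Here $\int|\nabla\Psi|\,p\,dv$ is bounded in $L^1\cap L^\infty(\R^3)$, independently of $\delta$, because $p\le\|f^\flat\|_\infty$. Define
\[
H(t)=\int\Theta p+\frac{|v|^2}2(q+r)\,dz+\frac12\|D(t)\|_2^2+\cE(m(t))+\alpha\int_0^t\|\partial_tm\|_2^2\,ds .
\]
We have $\Theta p_0=0$ and $\int|v|^2(q_0+r_0)\,dz\le\delta^2+o(1)$. We insert $E=\bar E+E_k^a+D_E$ and use \eqref{RL} and \eqref{mod}. This gives
\[
H(t)\le\delta^2+o(1)+\int_0^t\!\!\int\Big(-\bar E\cdot\nabla\Theta\,p-\bar E\cdot v\,(q+r)+(D_E+e)\cdot\nabla\Psi\,p\Big)\,dz\,ds .
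\]
By the Cauchy-Schwarz inequality, the terms with $\bar E$ and $D_E$ contribute at most $CH^{1/2}$ to the inner integral. The term with $e$ contributes at most $C\|e\|_1\le CH^{1/2}\|\partial_tm\|_2$. Thus $H^*(t)=\sup_{s\le t}H(s)$ satisfies
\[
H^*(t)\le\delta^2+o(1)+Ct\,H^*(t)^{1/2}+Ct^{1/2}H^*(t).
\]
Hence there is $t_0\in(0,\beta]$, independent of $\delta$, such that for all large $k$
\begin{equation}\label{Ht}
\int|v|^2q(t)\,dz\le2H(t)\le C(t^2+\delta^2)\qquad(0\le t\le t_0).
\end{equation}

\textbf{\textit{Step 3}} (The sheet stays thin.) Let $\delta^{1/2}\le t\le t_0$. By \eqref{Ht} and \eqref{displ},
\[
\int\big(t^{-2}|V(t)|^2+t^{-4}|X(t)-X(0)|^2\big)\,q_0(\gamma(0))\,d\nu\le C .
\]
For large $k$ we have $\int q_0\ge3\mu/4$. By Chebyshev's inequality, there is $C_1$ independent of $\delta$ such that paths carrying at least $\mu/2$ of this mass satisfy
\[
|V(t)|\le C_1t,\qquad|X(t)-X(0)|\le C_1t^2 .
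\]
We decrease $t_0$ so that $C_1t_0\le1/4$. These paths then have $|V(t)|\le1/4$, $|X(t)|<3$ and $|X_3(t)|\le(1+C_1)t^2$. Consequently $a^t(X(t))\ge c\,|\log\delta|^{-1/2}t^{-1}$ on them. For small $\delta$ and large $k$ we conclude that
\begin{equation}\label{overlap}
\int_0^{t_0}\!\!\int_{\cB_3}\int_{|v|\le1/4}a^t\,q\,dv\,dx\,dt\ge c\,|\log\delta|^{-1/2}\int_{\delta^{1/2}}^{t_0}\frac{dt}t\ge c\,|\log\delta|^{1/2}.
\end{equation}

\textbf{\textit{Step 4}} (The wave is not cancelled.) We claim that, weakly in $L^{3/2}((0,1)\times\cB_3)$,
\begin{equation}\label{twoscale}
E_2\cos\vartheta\wto\tfrac12a^t,\qquad B_3\cos\vartheta\wto\tfrac12a^t,\qquad(B_1,e,b)\cos\vartheta\wto0 .
\end{equation}
All these sequences are bounded, so it is enough to test with $\phi\in C_c^\infty((0,1)\times\R^3)$.

By \eqref{beam} and \eqref{ampl}, $(E_2+B_3)\cos\vartheta\wto a^t$. We test the equations $\partial_tB_3+\partial_1E_2-\partial_2E_1=0$ and $\nabla\cdot B=0$ with $k^{-1}\phi\sin\vartheta$. This gives $(E_2-B_3)\cos\vartheta\wto0$ and $B_1\cos\vartheta\wto0$.

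By the Aubin-Lions lemma, $m$ and $\nabla m$ are relatively compact in $L^2_\loc$. Hence $b$ is relatively compact in $L^1_\loc$, and $b\cos\vartheta\wto0$. Finally,
\[
\iint\partial_tm\,\phi\cos\vartheta\,dx\,dt=-\iint u\,\big(\partial_t\phi\cos\vartheta+k\phi\sin\vartheta\big)\,dx\,dt=O(1/k),
\]
by integration by parts in $x_1$ and the $H^2$ bound on $u$. So $\partial_tm\cos\vartheta\wto0$ in $L^2$. Since $e_i=(m\times\partial_im)\cdot\partial_tm$ and the first factor is relatively compact in $L^2_\loc$, we get $e\cos\vartheta\wto0$. This proves \eqref{twoscale}.

Now choose $\psi\in C_c^\infty(\cB_{1/2})$ with $0\le\psi\le1$ and $\psi=1$ for $|v|\le1/4$. The second component of the force satisfies
\[
-F_2=E_2+e_2+v_3(B_1+b_1)-v_1(B_3+b_3).
\]
We combine \eqref{twoscale} with the compactness of the velocity averages of $q$ in $L^3$. Since $f\ge q$, we obtain
\begin{align*}
I(\beta)&\ge\int_0^{t_0}\!\!\int_{\cB_3}\int(-F_2)\cos\vartheta\;\psi\,q\,dv\,dx\,dt\\
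&=\frac12\int_0^{t_0}\!\!\int_{\cB_3}\int a^t(1-v_1)\,\psi\,q\,dv\,dx\,dt+o(1).
\end{align*}
On the support of $\psi$ we have $1-v_1\ge1/2$. Thus \eqref{overlap} yields \eqref{goal}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Amb} L.~Ambrosio, \emph{Transport equation and Cauchy problem for BV vector fields}, Invent. Math. 158 (2004), 227--260.

\bibitem{ACF} L.~Ambrosio, M.~Colombo, and A.~Figalli, \emph{On the Lagrangian structure of transport equations: the Vlasov-Poisson system}, Duke Math. J. 166 (2017), 3505--3568.

\bibitem{ASR} D.~Ars\'enio and L.~Saint-Raymond, \emph{From the Vlasov-Maxwell-Boltzmann system to incompressible viscous electro-magneto-hydrodynamics}, arXiv:1604.01547.

\bibitem{BBN} C.~Bardos, N.~Besse, and T.~T.~Nguyen, \emph{Onsager type conjecture and renormalized solutions for the relativistic Vlasov-Maxwell system}, arXiv:1903.04878.

\bibitem{BM} H.~Borrin and D.~Marcon, \emph{On the Lagrangian structure of transport equations: relativistic Vlasov systems}, arXiv:2101.12052.

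\bibitem{Bre1} Y.~Brenier, \emph{The least action principle and the related concept of generalized flows for incompressible perfect fluids}, J. Amer. Math. Soc. 2 (1989), 225--255.

\bibitem{Bre2} Y.~Brenier, \emph{Convergence of the Vlasov-Poisson system to the incompressible Euler equations}, Comm. Partial Differential Equations 25 (2000), 737--754.

\bibitem{DL} R.~J.~DiPerna and P.-L.~Lions, \emph{Global weak solutions of Vlasov-Maxwell systems}, Comm. Pure Appl. Math. 42 (1989), 729--757.

\bibitem{DM} T.~Dore\v si\'c and C.~Melcher, \emph{Global weak solutions for the Landau-Lifshitz-Gilbert-Vlasov-Maxwell system coupled via emergent electromagnetic fields}, arXiv:2111.15482.

\bibitem{Lin} S.-Z.~Lin and S.~Hayami, \emph{Ginzburg-Landau theory for skyrmions in inversion-symmetric magnets with competing interactions}, Phys. Rev. B 93 (2016), 064430.

\bibitem{Mel} C.~Melcher, \emph{Existence of partially regular solutions for Landau-Lifshitz equations in $\R^3$}, Comm. Partial Differential Equations 30 (2005), 567--587.

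\bibitem{NT} N.~Nagaosa and Y.~Tokura, \emph{Topological properties and dynamics of magnetic skyrmions}, Nature Nanotechnology 8 (2013), 899--911.

\bibitem{OAI} OpenAI, \emph{Global classical solutions of the three-dimensional relativistic Vlasov-Maxwell system}, preprint (2026), github.com/openai/math.

\bibitem{Rein} G.~Rein, \emph{Global weak solutions to the relativistic Vlasov-Maxwell system revisited}, Commun. Math. Sci. 2 (2004), 145--158.

\bibitem{Sut} P.~Sutcliffe, \emph{Skyrmion knots in frustrated magnets}, Phys. Rev. Lett. 118 (2017), 247203.

\end{thebibliography}

\end{document}
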